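\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
 \newtheorem{thm}[equation]{Theorem}
 \newtheorem{prop}[equation]{Proposition}
 \newtheorem{lem}[equation]{Lemma}
 \newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
 \newtheorem{defn}[equation]{Definition}
 \newtheorem{exm}[equation]{Example}
\theoremstyle{remark}
 \newtheorem{rem}[equation]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\uc}{uc}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
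\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\charr}{char}

\title{Ulrich complexity of hypersurfaces of degree $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Ulrich complexity of a smooth hypersurface of degree $p$, over an algebraically closed field of characteristic $p$, is singly exponential in the number $n$ of variables. The upper bound comes from an equivariant way of writing every form of degree $p$ as the $p$th power of a $p^n\times p^n$ matrix of linear forms. We show that, in characteristic zero and degree at least three, no equivariant construction has singly exponential size.
\end{abstract}
\tableofcontents

\section{Introduction}

A quadratic form is the square of a matrix of linear forms. Indeed, write $f=\sum_{i=1}^n c_ix_i$ with each $c_i$ linear, and let $\Lambda$ be the exterior algebra on generators $\theta_1,\dots,\theta_n$. Then the operator
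\begin{equation}\label{eq:clifford}
 A=\sum_i x_i\frac{\partial}{\partial\theta_i}+\sum_i c_i\theta_i
\end{equation}
on $\Lambda$ satisfies $A^2=f\cdot\id$. This is one of the standard Clifford modules (see e.g.\ \cite{ABS}). Its dimension is $2^n$, and exponential size cannot be avoided when $f$ is nondegenerate.

Forms of degree $d\ge3$ can also be written as products of square matrices of linear forms \cite{Childs,BH,HUB}. The cokernel of any one factor is an \emph{Ulrich module} on the hypersurface $f=0$. Bl\"aser, Eisenbud, and Schreyer \cite{BES} call the least rank of such a module the \emph{Ulrich complexity} $\uc(f)$ (see Definition~\ref{def:uc}). The classical construction, however, uses one tensor factor for each term in an expression of $f$ as a sum of products of linear forms. For a general form of fixed degree $d$ it gives only
\[
 \log\uc(f)=O(n^{d-1}).
\]
The lower bound conjectured for smooth hypersurfaces in \cite{BGS,BES} is $\uc(f)\ge 2^{\lceil n/2\rceil-2}$, whose logarithm is linear in $n$. Over $\C$, Lopez, Raychaudhury, and Takahashi \cite{LRT} bound $\uc(f)$ below by a linear function of $n$, and Dhillon, Ramanathan, and Visscher \cite{DRV} obtain from $K$-theory an exponential lower bound in each fixed degree. These results leave open a basic question: \emph{is the Ulrich complexity of forms of a given degree $d\ge3$ singly exponential in $n$, as it is for quadrics?}

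We answer this question when $d$ is the characteristic of the ground field. Sections~\ref{sec:mf} and~\ref{sec:jacobson} collect background on matrix factorizations and on $p$th powers of differential operators. Section~\ref{sec:main} contains the upper and lower bounds. In Section~\ref{sec:equivariant}, we study factorizations which, like \eqref{eq:clifford}, are compatible with linear changes of coordinates.

{\bf Results.} Throughout, $\kk$ is an algebraically closed field. A form is called \emph{smooth} if it has no common zero with all of its partial derivatives other than the origin. Our first result extends \eqref{eq:clifford} to every prime degree (Corollary~\ref{cor:upper} below):

\begin{thm}\label{intro:root}
Suppose $\charr\kk=p>0$. For every form $f\in\kk[x_1,\dots,x_n]$ of degree $p$, there is a $p^n\times p^n$ matrix $A$ of linear forms such that $A^p=f\cdot\id$.
\end{thm}

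In other words, the generalized Clifford algebra of $f$ has a representation of dimension $p^n$. The lower bounds cited above assume characteristic zero, so we also prove one which holds over any $\kk$. Together, these give the following (Theorem~\ref{thm:main} below):

\begin{thm}\label{intro:main}
Suppose $\charr\kk=p>0$. If $f$ is a smooth form of degree $p$ in $n\ge3$ variables, then
\[
 \frac{2^{\lfloor n/2\rfloor}}{(np)^{3/2}}\le \uc(f)\le p^{n-1}.
\]
In particular, for fixed $p$, one has $\log\uc(f)=\Theta(n)$ as $n\to\infty$, uniformly in $f$.
\end{thm}

The matrix in Theorem~\ref{intro:root} is given by a single $\GL_n$-equivariant formula, and one may ask whether there is such a formula over $\C$. An \emph{equivariant factorization}, in the sense of Definition~\ref{def:equivariant}, consists of two representations $F_0,F_1$ of $\GL_n$ and an equivariant linear matrix factorization of the universal form on them. We prove the following (Proposition~\ref{prop:divisible} and Theorem~\ref{thm:charzero} below):

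\begin{thm}\label{intro:equivariant}
Let $s$ be the size of an equivariant factorization of degree $d$ in $n$ variables.
\begin{enumerate}
\item In any characteristic, $d^{n-1}$ divides $s$. If $F_0\cong F_1$, then $d^n$ divides $s$.
\item If $\charr\kk=0$ and $d\ge3$, then, for every real $C>1$, one has $s>C^n$ as soon as $n$ is large enough in terms of $C$ and $d$.
\end{enumerate}
\end{thm}

Thus $p^n$ is the least possible size of an equivariant $p$th root, and the behavior of equivariant factorizations depends on the characteristic. We stress the limits of these results. We do not answer the question above when $d\ge3$ differs from the characteristic; Theorem~\ref{intro:equivariant} says nothing about non-equivariant factorizations. Nor do we determine the base of the exponential in Theorem~\ref{intro:main}.

The matrix in Theorem~\ref{intro:root} is a covariant derivative for a rank one connection on the Frobenius neighborhood of the origin. Its $p$th power is computed by a formula of Jacobson \cite{Jacobson}, familiar from the theory of $p$-curvature \cite{Katz}. For a flat connection, the $p$-curvature is additive in the direction of differentiation, so one obtains only $p$th powers of linear forms. Our observation is that connections which are not flat produce every form of degree $p$. The lower bound uses the method of pairing a free complex with line bundles on a product of projective spaces, which is due to Eisenbud and Schreyer \cite{ES} (see also \cite{EE}). Theorem~\ref{intro:equivariant}(1) is a torus-equivariant relative of the $K$-theoretic divisibility results in \cite{ABS,DRV}, and part (2) rests on a theorem of Vershik and Kerov \cite{VK} on characters of large unitary groups.

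\section{Linear matrix factorizations}\label{sec:mf}

In this section, $Q=\kk[x_1,\dots,x_n]$ carries the standard grading, and $f\in Q$ is a nonzero form of degree $d\ge2$.

\subsection{Preliminaries}

A \emph{linear matrix factorization} of $f$ of \emph{size} $s\ge1$ is a pair $(A,B)$ of $s\times s$ matrices over $Q$ such that
\begin{itemize}
\item the entries of $A$ are linear forms, and those of $B$ are forms of degree $d-1$;
\item $AB=BA=f\cdot\id$.
\end{itemize}

\begin{defn}[\cite{BES}]\label{def:uc}
The \emph{Ulrich complexity} $\uc(f)$ is the least $r\ge1$ for which $f$ has a linear matrix factorization $(A,B)$ with $\det A=f^r$. Such a factorization has size $rd$.
\end{defn}

If $f$ is smooth and $n\ge3$, the sheaves associated to the modules $\coker A$ are the Ulrich bundles on the hypersurface $f=0$ in $\PP^{n-1}$, and $\uc(f)$ is their least rank. Our proofs use only Definition~\ref{def:uc}.

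\begin{exm}[\cite{BH,HUB,BES}]\label{exm:classical}
If $f$ is a sum of $t\ge2$ products of $d$ linear forms, the classical construction gives a linear matrix factorization of size $d^{t-1}$. Products of $d$ linear forms make up a variety of dimension $d(n-1)+1$. Hence, for a general $f$, one must take
\[
 t\ge \frac{1}{d(n-1)+1}\binom{n+d-1}{d},
\]
which is of order $n^{d-1}$ when $d$ is fixed.
\end{exm}

\subsection{The endomorphism complex}\label{sec:end}

Let $(A,B)$ be a linear matrix factorization of $f$ of size $s$. We define a sheaf $\cC=\bigoplus_{i\in\Z}\cC_i$ of graded algebras on $\PP^{n-1}$. Its local sections are block matrices with $s\times s$ blocks, as follows:
\begin{itemize}
\item a section of $\cC_{2j}$ is a matrix $\left(\begin{smallmatrix}\phi&0\\0&\psi\end{smallmatrix}\right)$, where $\phi$ and $\psi$ have entries in $\OO(-jd)$;
\item a section of $\cC_{2j+1}$ is a matrix $\left(\begin{smallmatrix}0&v\\u&0\end{smallmatrix}\right)$, where $u$ has entries in $\OO(-jd-1)$ and $v$ has entries in $\OO(-jd-d+1)$.
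\end{itemize}
The product is matrix multiplication. The matrix $D=\left(\begin{smallmatrix}0&A\\B&0\end{smallmatrix}\right)$ is a global section of $\cC_{-1}$, and $D^2=f\cdot\id$ is central. Therefore
\[
 \delta\colon\cC_i\longrightarrow\cC_{i-1},\qquad \delta(y)=Dy-(-1)^iyD,
\]
is a graded derivation with $\delta^2=0$. The next fact is standard.

\begin{lem}\label{lem:contractible}
If $f$ is smooth, the complex $(\cC,\delta)$ is locally contractible. In particular, its pullback along any morphism is exact.
\end{lem}

\begin{proof}
The open sets $\{f\ne0\}$ and $\{\partial_if\ne0\}$ cover $\PP^{n-1}$. On these sets, consider, respectively, the sections
\[
 w=\frac1f\begin{pmatrix}0&0\\B&0\end{pmatrix},\qquad
 w=\frac1{\partial_if}\begin{pmatrix}0&\partial_iA\\\partial_iB&0\end{pmatrix}
\]
of $\cC_1$. In both cases $\delta(w)=\id$; in the second, this follows by differentiating $D^2=f\cdot\id$. Hence $\delta(wy)+w\delta(y)=y$ for every local section $y$.
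\end{proof}

\section{A formula of Jacobson}\label{sec:jacobson}

Let $p$ be a prime and $S$ a commutative $\FF_p$-algebra. We identify an element of $S$ with the operator of multiplication by it. The following is a special case of Jacobson's formula for the $p$th power of a sum:

\begin{thm}[\cite{Jacobson}]\label{thm:jacobson}
If $X$ is a derivation of $S$ and $a\in S$, then, as operators on $S$,
\[
 (X+a)^p=X^p+a^p+X^{p-1}(a).
\]
\end{thm}

The last term is multiplication by the element $X^{p-1}(a)\in S$. A short proof is included in Appendix~\ref{app:jacobson}.

\section{Ulrich complexity of hypersurfaces of degree $p$}\label{sec:main}

We first construct $p$th roots over an arbitrary ring of characteristic $p$. We then prove a lower bound which holds in every degree and characteristic, and we deduce Theorem~\ref{intro:main}.

\subsection{The upper bound}

For a multi-index $\alpha=(\alpha_1,\dots,\alpha_n)$, write $|\alpha|=\sum_i\alpha_i$ and $x^\alpha=\prod_ix_i^{\alpha_i}$.

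\begin{thm}\label{thm:root}
Let $R$ be a commutative $\FF_p$-algebra, and suppose
\[
 f=\sum_{|\alpha|=p-1}c_\alpha x^\alpha,
\]
where $x_1,\dots,x_n$ and the $c_\alpha$ are elements of $R$. There is a $p^n\times p^n$ matrix $A$, whose entries are $\FF_p$-linear combinations of the $x_i$ and the $c_\alpha$, such that $A^p=f\cdot\id$.
\end{thm}

\begin{proof}
Let $S=R[\theta_1,\dots,\theta_n]/(\theta_1^p,\dots,\theta_n^p)$. This is a free $R$-module of rank $p^n$, with a basis of monomials. Since $p=0$ in $R$, the derivations $\partial/\partial\theta_i$ descend to $S$. Set
\begin{equation}\label{eq:operator}
 X=\sum_i x_i\frac{\partial}{\partial\theta_i},\qquad
 y=\sum_{|\alpha|=p-1}c_\alpha\theta^\alpha,\qquad A=X-y.
\end{equation}
The operator $A$ is $R$-linear, and its matrix in the monomial basis has entries of the required form. We compute the three terms in Theorem~\ref{thm:jacobson}, taking $a=-y$.

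The operators $\partial/\partial\theta_i$ commute and have $p$th power zero, so $X^p=0$. Each $\alpha$ occurring in $y$ is nonzero, so $y^p=\sum c_\alpha^p\theta^{p\alpha}=0$. Finally, when $|\alpha|=p-1$, the multinomial theorem and Wilson's theorem give
\[
 X^{p-1}(\theta^\alpha)=\frac{(p-1)!}{\alpha_1!\cdots\alpha_n!}\,x^\alpha\cdot\alpha_1!\cdots\alpha_n!=-x^\alpha.
\]
Thus $X^{p-1}(-y)=f$, and so $A^p=f\cdot\id$.
\end{proof}

\begin{cor}\label{cor:upper}
Suppose $\charr\kk=p$, and let $f\in\kk[x_1,\dots,x_n]$ be a form of degree $p$. There is a $p^n\times p^n$ matrix $A$ of linear forms with $A^p=f\cdot\id$. If $f\ne0$, then $\uc(f)\le p^{n-1}$.
\end{cor}

\begin{proof}
In Theorem~\ref{thm:root}, the $c_\alpha$ may be chosen to be linear forms. The pair $(A,A^{p-1})$ is then a linear matrix factorization of $f$. We have $(\det A)^p=f^{p^n}$. Since Frobenius is injective on a domain, $\det A=f^{p^{n-1}}$.
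\end{proof}

\begin{rem}
When $p=2$, the algebra $S$ is an exterior algebra, and \eqref{eq:operator} is the operator \eqref{eq:clifford}.
\end{rem}

\begin{rem}
No grading is needed in Theorem~\ref{thm:root}. Let $(R,\mathfrak m)$ be a regular local ring of characteristic $p$ and dimension $n$, and let $f\in\mathfrak m^p\smallsetminus\mathfrak m^{p+1}$. Take the $x_i$ to generate $\mathfrak m$, and take $c_\alpha\in\mathfrak m$. Then $\coker A$ is a maximal Cohen--Macaulay $R/(f)$-module with $p^n$ minimal generators. Its multiplicity is the order of $\det A=f^{p^{n-1}}$, which is also $p^n$. It is therefore an Ulrich module.
\end{rem}

\subsection{The lower bound}

\begin{prop}\label{prop:lower}
Let $f$ be a smooth form of degree $d\ge2$ in $n\ge3$ variables, in any characteristic. Then
\[
 \uc(f)\ge\frac{2^{\lfloor n/2\rfloor}}{(nd)^{3/2}}.
\]
\end{prop}

\begin{proof}
Let $(A,B)$ be a linear matrix factorization of $f$ of size $s=d\cdot\uc(f)$, and let $\cC$ be the complex of Section~\ref{sec:end}. Multiplication of binary linear forms defines a morphism
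\[
 \pi\colon Y=(\PP^1)^{n-1}\longrightarrow\PP^{n-1}
\]
with $\pi^*\OO(1)=\OO(1,\dots,1)$. Given integers $0<z_1<\dots<z_{n-1}$, set $L=\OO(z_1-1,\dots,z_{n-1}-1)$. By the K\"unneth formula, the cohomology of $L\otimes\pi^*\OO(-a)$ is as follows:
\begin{itemize}
\item it vanishes if $a$ is one of the $z_j$;
\item otherwise, it is concentrated in degree $\#\{j: z_j<a\}$, where it has dimension $\prod_j|z_j-a|$.
\end{itemize}

Let $\cZ_i$ be the sheaf of cycles in $\pi^*\cC_i$. By Lemma~\ref{lem:contractible}, we have exact sequences
\[
 0\to\cZ_i\to\pi^*\cC_i\to\cZ_{i-1}\to0,
\]
and so $h^{i-1}(L\otimes\cZ_{i-1})\le h^{i-1}(L\otimes\pi^*\cC_i)+h^i(L\otimes\cZ_i)$. The identity matrix gives an inclusion $\OO_Y\subseteq\cZ_0$. Since $\dim Y=n-1$, we conclude that
\begin{equation}\label{eq:chase}
 \prod_jz_j=h^0(L)\le h^0(L\otimes\cZ_0)\le\sum_{i=1}^{n}h^{i-1}(L\otimes\pi^*\cC_i).
\end{equation}

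We now choose the $z_j$ so that only one term on the right survives. Every summand $\OO(-a)$ of $\cC_i$ satisfies $a_i\le a\le b_i$, where
\[
 a_{2j}=b_{2j}=jd,\qquad a_{2j+1}=jd+1,\qquad b_{2j+1}=jd+d-1.
\]
Put $m=\lfloor n/2\rfloor$ and $l=\lceil m/2\rceil$, so that $1\le l\le m$. Set
\[
 z_j=a_j\quad(1\le j<2l),\qquad z_j=b_{j+1}\quad(2l\le j\le n-1).
\]
This sequence is positive and strictly increasing. Let $\OO(-a)$ be a summand of $\cC_i$. If $1\le i<2l$, then either $a=z_i$, or at least $i$ of the $z_j$ are less than $a$. If $2l<i\le n$, then $a\le z_{i-1}$, so at most $i-2$ of the $z_j$ are less than $a$. In both cases, $H^{i-1}(L\otimes\pi^*\OO(-a))=0$. As $\cC_{2l}=\OO(-ld)^{\oplus 2s^2}$, the inequality \eqref{eq:chase} becomes
\begin{equation}\label{eq:products}
 2s^2\ge\prod_{i=1}^{2l-1}\frac{a_i}{ld-a_i}\ \cdot\prod_{i=2l+1}^{n}\frac{b_i}{b_i-ld}.
\end{equation}

In the first product, the factors with $i$ even multiply to $\prod_{j=1}^{l-1}j/(l-j)=1$. Those with $i$ odd multiply to
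\[
 \prod_{j=0}^{l-1}\frac{jd+1}{(l-j)d-1}\ge\frac{d^{l-1}(l-1)!}{d^l\,l!}=\frac1{ld}.
\]
For the second product, notice that $b_i\le\lceil i/2\rceil d$, and that $b/(b-ld)$ is decreasing and greater than $1$ for $b>ld$. The second product is therefore at least
\[
 \prod_{j=l+1}^m\Big(\frac{j}{j-l}\Big)^2=\binom ml^2\ge\frac{4^m}{(m+1)^2}.
\]
Since $2l\le m+1\le n$, we obtain $s^2\ge4^m/(n^3d)$ from \eqref{eq:products}. Dividing by $d^2$ gives the result.
\end{proof}

Corollary~\ref{cor:upper} and Proposition~\ref{prop:lower} now give:

\begin{thm}\label{thm:main}
If $\charr\kk=p$ and $f$ is a smooth form of degree $p$ in $n\ge3$ variables, then
\[
 \frac{2^{\lfloor n/2\rfloor}}{(np)^{3/2}}\le\uc(f)\le p^{n-1}.
\]
\end{thm}

\begin{rem}
When $p$ is large compared to $n$, the exponent $n-1$ is within a factor of about two of the truth for a general form. The forms whose $r$th power is a linear determinant of size $rp$ make up a constructible set of dimension at most $n(rp)^2$. The space of all forms of degree $p$ has dimension at least $p^{n-1}/(n-1)!$. Hence a general $f$ has $\uc(f)\ge p^{(n-3)/2}/\sqrt{n!}$.
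\end{rem}

\subsection{An example: cubics in characteristic three}

Take $p=3$. When $n=1$ and $f=cx^2$, the operator \eqref{eq:operator} has the matrix
\[
 A=\begin{pmatrix}0&x&0\\0&0&2x\\-c&0&0\end{pmatrix}
\]
in the basis $1,\theta,\theta^2$, and $A^3=-2cx^2\cdot\id=f\cdot\id$. For arbitrary $n$, we may take the $c_\alpha$ to be independent variables $c_{ij}$. Theorem~\ref{thm:root} then reads
\[
 \Big(\sum_ix_i\frac{\partial}{\partial\theta_i}-\sum_{i\le j}c_{ij}\theta_i\theta_j\Big)^3=\sum_{i\le j}c_{ij}x_ix_j .
\]
Thus the universal quadric, regarded as a cubic in $n+\binom{n+1}2$ variables, has a linear cube root of size $3^n$. Every cubic in $x_1,\dots,x_n$ is obtained from it by substituting linear forms for the $c_{ij}$.

For a general cubic in $30$ variables, Example~\ref{exm:classical} requires $t\ge57$, and so it produces Ulrich bundles of rank at least $3^{55}$. Corollary~\ref{cor:upper} produces one of rank $3^{29}$.

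\section{Equivariant factorizations}\label{sec:equivariant}

We return to arbitrary characteristic and degree $d\ge2$. Let $V=\kk^n$ and $\Omega=V^*\otimes\Sym^{d-1}(V^*)$. We regard $\omega\in\Omega$ as a polynomial function $\omega(x,\theta)$ on $V\times V$ which is linear in $x$ and homogeneous of degree $d-1$ in $\theta$. Every form of degree $d$ is $\omega(x,x)$ for some $\omega$.

\begin{defn}\label{def:equivariant}
An \emph{equivariant factorization} of degree $d$ and size $s\ge1$ in $n$ variables consists of $s$-dimensional rational representations $F_0,F_1$ of $\GL(V)$ and $\GL(V)$-equivariant polynomial maps
\[
 A\colon\Omega\times V\to\operatorname{Hom}(F_1,F_0),\qquad B\colon\Omega\times V\to\operatorname{Hom}(F_0,F_1)
\]
such that
\begin{itemize}
\item $A(\omega,x)$ is linear in $x$, and $B(\omega,x)$ is homogeneous of degree $d-1$ in $x$;
\item both composites of $A(\omega,x)$ and $B(\omega,x)$ equal $\omega(x,x)\cdot\id$.
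\end{itemize}
\end{defn}

This includes the case in which $A$ and $B$ depend only on the form $\omega(x,x)$.

\begin{exm}\label{exm:equivariant}
The operator \eqref{eq:clifford} gives an equivariant factorization of degree $2$ and size $2^n$, with $F_0=F_1=\Lambda(V^*)$. If $d=p=\charr\kk$, let $F_0=F_1$ be the quotient of $\Sym(V^*)$ by the $p$th powers of linear forms. Then \eqref{eq:operator} is the operator
\[
 A(\omega,x)=\partial_x-\omega(x,\theta),
\]
where $\partial_x$ is the derivative in the direction $x$. With $B=A^{p-1}$, it is an equivariant factorization of size $p^n$.
\end{exm}

\subsection{Divisibility of the character}

Fix an equivariant factorization. Let $\chi_0,\chi_1\in\Z[t_1^{\pm1},\dots,t_n^{\pm1}]$ be the formal characters of $F_0,F_1$ with respect to the diagonal torus. Write $[d]_t=1+t+\dots+t^{d-1}$.

\begin{prop}\label{prop:divisible}
The Laurent polynomial $\chi_1(t_1,\dots,t_{n-1},1)$ is divisible by $\prod_{i<n}[d]_{t_i}$, and so $d^{n-1}$ divides $s$. If $F_0\cong F_1$, then $\chi_1$ is divisible by $\prod_{i\le n}[d]_{t_i}$, and so $d^n$ divides $s$.
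\end{prop}

\begin{proof}
Let $e_i$ be a standard basis vector of $V$, and choose $\omega$ with $\omega(e_i,e_i)=1$. Expand
\[
 A(\epsilon\omega,e_i)=A_0+\epsilon A_1+\cdots,\qquad B(\epsilon\omega,e_i)=B_0+\epsilon B_1+\cdots.
\]
Both composites equal $\epsilon\cdot\id$. Hence $A_0B_0=0$, $B_0A_0=0$, and
\[
 A_0B_1+A_1B_0=\id,\qquad B_0A_1+B_1A_0=\id.
\]
It follows that $\ker A_0=\im B_0$ and $\ker B_0=\im A_0$.

By equivariance, $A_0=A(0,e_i)$ multiplies torus weights by $t_i$, and $B_0=B(0,e_i)$ multiplies them by $t_i^{d-1}$. Let $a$ and $b$ be the characters of $F_1/\ker A_0$ and $F_0/\ker B_0$. Then $\chi_1=a+t_i^{d-1}b$ and $\chi_0=b+t_ia$, so that
\begin{equation}\label{eq:congruence}
 t_i\chi_1-\chi_0=(t_i^d-1)\,b.
\end{equation}

If $\chi_0=\chi_1$, then \eqref{eq:congruence} shows that $[d]_{t_i}$ divides $\chi_1$ for each $i$. These elements are pairwise coprime in the factorial ring $\Z[t_1^{\pm1},\dots,t_n^{\pm1}]$, so their product divides $\chi_1$. In general, \eqref{eq:congruence} for $i=n$ shows that $\chi_0$ and $\chi_1$ agree after setting $t_n=1$, and the same argument applies to the indices $i<n$. The statements about $s$ follow by setting every $t_i=1$.
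\end{proof}

In particular, the two factorizations in Example~\ref{exm:equivariant} have the least possible size among those with $F_0\cong F_1$.

\subsection{Characteristic zero}

For a weakly decreasing sequence $\lambda=(\lambda_1,\dots,\lambda_n)$ of integers, let $\chi_\lambda$ be the character of the irreducible representation of $\GL_n(\C)$ with highest weight $\lambda$, and let $\dim\lambda$ be its dimension. Let $\lambda^+$ be the partition formed by the positive entries of $\lambda$, and $\lambda^-$ the partition formed by the absolute values of the negative entries. A prime denotes the conjugate partition. We will use the following theorem of Vershik and Kerov; a detailed proof is given by Okounkov and Olshanski.

\begin{thm}[\cite{VK}; \cite{OO} Theorem 1.1]\label{thm:vk}
Let $\lambda=\lambda(n)$ be a highest weight of $\GL_n(\C)$, where $n$ tends to infinity through an infinite set of integers. Suppose the finite limits
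\[
 \alpha_i^\pm=\lim\frac{\lambda^\pm_i}{n},\qquad
 \beta_i^\pm=\lim\frac{(\lambda^\pm)'_i}{n},\qquad
 \delta^\pm=\lim\frac{|\lambda^\pm|}{n}
\]
exist for all $i\ge1$, and set $\gamma^\pm=\delta^\pm-\sum_i(\alpha_i^\pm+\beta_i^\pm)\ge0$. Then, for fixed $z_1,\dots,z_q$ on the unit circle,
\[
 \frac{\chi_\lambda(z_1,\dots,z_q,1,\dots,1)}{\dim\lambda}\longrightarrow\prod_{j=1}^q\Phi(z_j),
\]
where
\[
 \Phi(z)=e^{\gamma^+(z-1)+\gamma^-(z^{-1}-1)}\prod_{i\ge1}
 \frac{1+\beta_i^+(z-1)}{1-\alpha_i^+(z-1)}\cdot\frac{1+\beta_i^-(z^{-1}-1)}{1-\alpha_i^-(z^{-1}-1)}.
\]
\end{thm}

\begin{lem}\label{lem:positive}
Let $C>1$, and let $\zeta\ne-1$ lie on the unit circle. If $n$ is large enough in terms of $C$ and $\zeta$, then every highest weight $\lambda$ of $\GL_n(\C)$ with $\dim\lambda\le C^n$ satisfies
\[
 \chi_\lambda(\zeta,\zeta^{-1},1,\dots,1)>0.
\]
\end{lem}

\begin{proof}
The value in question is real, because $\chi_\lambda$ is symmetric and has integer coefficients. Suppose that, for infinitely many $n$, it is nonpositive for some $\lambda=\lambda(n)$ with $\dim\lambda\le C^n$. Twisting by a power of the determinant changes neither this value nor the dimension. We may therefore assume $\lambda_m=0$, where $m=\lceil n/2\rceil$.

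Every factor in Weyl's formula
\[
 \dim\lambda=\prod_{i<j}\Big(1+\frac{\lambda_i-\lambda_j}{j-i}\Big)
\]
is at least $1$. For $i\le m<j$, we have $\lambda_i\ge0\ge\lambda_j$. Keeping only these factors, we find
\[
 \dim\lambda\ge\prod_{i\le m}\Big(1+\frac{\lambda_i}{n}\Big)^{n-m}\ge\Big(1+\frac{|\lambda^+|}{n}\Big)^{n-m},
\]
and similarly $\dim\lambda\ge(1+|\lambda^-|/n)^m$. Both exponents are at least $n/3$ when $n\ge2$, so $|\lambda^\pm|\le C^3n$.

By a diagonal argument, we may pass to a subsequence along which all the limits in Theorem~\ref{thm:vk} exist. Along this subsequence,
\[
 \frac{\chi_\lambda(\zeta,\zeta^{-1},1,\dots,1)}{\dim\lambda}\longrightarrow\Phi(\zeta)\Phi(\zeta^{-1})=|\Phi(\zeta)|^2.
\]
The product defining $\Phi(\zeta)$ converges absolutely, since $\sum_i(\alpha_i^\pm+\beta_i^\pm)\le\delta^\pm$. Its denominators have real part at least $1$. Each numerator is a convex combination of $1$ and $\zeta^{\pm1}$, because $0\le\beta_i^\pm\le1$, and so it is nonzero, because $\zeta\ne-1$. Thus $|\Phi(\zeta)|^2>0$, a contradiction.
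\end{proof}

\begin{thm}\label{thm:charzero}
Suppose $\charr\kk=0$ and $d\ge3$, and let $C>1$. If $n$ is large enough in terms of $C$ and $d$, every equivariant factorization of degree $d$ in $n$ variables has size greater than $C^n$.
\end{thm}

\begin{proof}
Let $\zeta=\exp(2\pi i/d)$. Then $[d]_\zeta=0$ and $\zeta\ne-1$. For $n\ge3$, Proposition~\ref{prop:divisible} gives
\[
 \chi_1(\zeta,\zeta^{-1},1,\dots,1)=0.
\]
Since $\charr\kk=0$, the formal character $\chi_1$ is a nonempty sum of characters $\chi_\lambda$. If the size is at most $C^n$, then each of these has $\dim\lambda\le C^n$. For large $n$, Lemma~\ref{lem:positive} shows that each takes a positive value at $(\zeta,\zeta^{-1},1,\dots,1)$, which is impossible.
\end{proof}

\begin{rem}
The two cases in Example~\ref{exm:equivariant} escape this argument for different reasons. For quadrics, $\zeta=-1$, and $\Phi$ may vanish there. In characteristic $p\ge3$, the character $\prod_i[p]_{t_i}$ of $F_1$ is, for large $n$, not the character of any representation of $\GL_n(\C)$.
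\end{rem}

\appendix
\section{Proof of Theorem~\ref{thm:jacobson}}\label{app:jacobson}

\begin{proof}[Proof of Theorem~\ref{thm:jacobson}]
Set $\nabla=X+a$ and $b_j=\nabla^j(1)\in S$. For $u,v\in S$, we have $\nabla(uv)=\nabla(u)v+uX(v)$. By induction on $m$,
\[
 \nabla^m(v)=\sum_{j=0}^m\binom mj b_j\,X^{m-j}(v).
\]
Taking $m=p$ gives $\nabla^p=X^p+b_p$.

We claim that
\[
 b_m=\sum_P\prod_{I\in P}X^{|I|-1}(a),
\]
where $P$ ranges over the partitions of the set $\{1,\dots,m\}$ into nonempty blocks. This follows by induction from $b_{m+1}=X(b_m)+ab_m$. The first term accounts for adding $m+1$ to an existing block, and the second for adding it as a new block.

The group $\Z/p$ acts on the partitions of $\{1,\dots,p\}$ by rotation, and the summand is constant on orbits. Orbits of size $p$ contribute zero. If a partition is fixed, the group permutes its blocks transitively, so they all have the same size, which is $1$ or $p$. These two partitions contribute $a^p$ and $X^{p-1}(a)$. Hence $b_p=a^p+X^{p-1}(a)$.
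\end{proof}

\end{document}
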